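\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ad}{\operatorname{ad}}
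\newcommand{\Ad}{\operatorname{Ad}}

\title[Solvmanifolds and their nilshadows]{The Fr\"olicher spectral sequence of solvmanifolds and their nilshadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=\Gamma\backslash G$ be a solvmanifold with a left-invariant complex structure which commutes with the semi-simple part of the adjoint representation, and let $Y$ be a nilmanifold of the nilshadow of $G$. We show that, from the $E_{\kappa+2}$-term on, the Fr\"olicher spectral sequence of $X$ is the $\Gamma$-invariant part of that of $Y$. Here $\kappa$ measures how far a supplement of the nilradical is from acting holomorphically. The resulting bound $r(X)\le\max\{\kappa+2,r(Y)\}$ on the degeneration page is attained for all values of $\kappa$ and $r(Y)$. The case $\kappa=0$ contains Kasuya's two degeneration theorems, and it needs neither a splitting of $G$ nor a semi-simple action. For an arbitrary left-invariant complex structure preserving the nilradical, we prove $r(X)\le \max\{2,r(Y)+2\kappa\}$.
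\end{abstract}

\maketitle

\section{Introduction}

For a compact complex manifold $M$, let $r(M)$ be the least $r\ge1$ such that the Fr\"olicher spectral sequence $E_{\ast}^{\ast,\ast}(M)$ degenerates at the $E_r$-term. Complex parallelizable nilmanifolds have $r\le2$ \cite{CFG}, whereas $r$ is unbounded on general nilmanifolds \cite{BR}. Kasuya \cite{K1} asked whether solvmanifolds give a richer supply of manifolds with large $r$, and proved two results in the negative direction:

$\bullet$ If $G$ is a complex solvable Lie group, then $r(\Gamma\backslash G)\le2$.

$\bullet$ If $G=\C^n\ltimes_\phi N$ and $\Gamma=\Gamma'\ltimes\Gamma''$, where $N$ is nilpotent with a left-invariant complex structure and $\phi$ is a semi-simple action by holomorphic automorphisms, then $r(\Gamma\backslash G)\le\max\{2,r(\Gamma''\backslash N)\}$.

The second result also assumed that invariant forms compute the Dolbeault cohomology of $\Gamma''\backslash N$. Hasegawa, Sillari and Tomassini \cite{HST} have since shown that this always holds. Kasuya and Stelzig \cite{KS} proved that the de Rham cohomology carries a pure Hodge structure in the first case, and in the second case when $N$ is a complex Lie group. In this paper we remove the splitting, the semi-simplicity and the holomorphicity of the action.

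Let $G$ be a simply connected solvable Lie group with a lattice $\Gamma$ and a left-invariant complex structure $J$, and put $X=\Gamma\backslash G$. Fix a connected nilpotent subgroup $N\supset[G,G]$ in which $\Gamma_N=\Gamma\cap N$ is a lattice. The nilradical is one, by Mostow's theorem \cite{Ra}. A \emph{supplement} is a nilpotent subalgebra $\fc\subset\g$ with $\g=\fc+\n$, for instance a Cartan subalgebra. It defines a representation
\[
s:\g\to{\rm Der}(\g),\qquad s(W+Z)=(\ad W)_s\quad(W\in\fc,\ Z\in\n),
\]
where $(\ad W)_s$ is the semi-simple part. The derivations $s(Z)$ commute and annihilate $\fc$. The \emph{nilshadow} $\fu$ is the vector space $\g$ with the nilpotent bracket
\[
[Z,Z']_\fu=[Z,Z']-s(Z)Z'+s(Z')Z.
\]
The group $G$ acts on $\fu$ through the exponential $\sigma$ of $s$. We define the \emph{defect} of $\fc$ to be the integer
\[
\kappa=\tfrac12\max_{W\in\fc}\ {\rm rank}_\R\left(e^{\ad W}J-Je^{\ad W}\right).
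\]
We first consider the following condition, which appears in \cite[Section 3.3]{CFK}.

\begin{assumption}\label{Ass}
$s(Z)J=Js(Z)$ for all $Z\in\g$.
\end{assumption}

Then $J$ is also integrable on $\fu$. The simply connected group $U$ of $\fu$ has a lattice (Lemma \ref{lat}), and we write $Y$ for a compact quotient of $(U,J)$. By \cite{HST}, $E_r(Y)=E_r(\bigwedge\fu_\C^\ast)$ for $r\ge1$. So these terms do not depend on the lattice of $U$, and $\Gamma$ acts on them through $\sigma$.

\begin{theorem}\label{main}
Under Assumption \ref{Ass} we have isomorphisms
\[
E_r^{\ast,\ast}(X)\cong E_r^{\ast,\ast}(Y)^\Gamma\qquad(r\ge\kappa+2)
\]
compatible with the differentials. Hence
\[
r(X)\le\max\{\kappa+2,\ r(Y)\}.
\]
For all $k\ge0$ and $\rho\ge1$, equality holds in an example with $\kappa=k$ and $r(Y)=\rho$.
\end{theorem}

Here $J$ need not preserve $\n$, so the Mostow fibration of $X$ need not be holomorphic. The case $\kappa=0$ reads as follows.

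\begin{corollary}\label{cor}
Suppose that $\g=\mathfrak h+\n$, where $\mathfrak h=\{Z\in\g\mid(\ad Z)J=J\ad Z\}$. Then, for a suitable supplement, $E_r(X)\cong E_r(Y)^\Gamma$ for all $r\ge2$, and $r(X)\le\max\{2,r(Y)\}$.
\end{corollary}

If $G$ is a complex Lie group, then so is $U$, and we recover the first result of \cite{K1}. The corollary also applies to $\C^n\ltimes_\phi N$ for \emph{every} action $\phi$ by holomorphic automorphisms, with $U=\C^n\ltimes_{\phi_u}N$ where $\phi_u$ is the unipotent part. For semi-simple $\phi$ this gives the second result. In general $Y$ cannot be replaced by the fiber $\Gamma''\backslash N$ (Example \ref{ex1}).

One might hope that $r(X)\le\max\{2,r(Y)\}$ holds whenever $Y$ is defined. Theorem \ref{main} shows that this is false and gives the optimal correction. In particular $r(X)$ can be arbitrarily large while $r(Y)=1$, which in this sense answers the question of \cite{K1} positively.

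We can drop Assumption \ref{Ass} if $J$ preserves $\n$. We call $\fc$ \emph{adapted} if $s(Z)\g^{0,1}\subset\g^{0,1}$ for all $Z\in\g^{0,1}$. This suffices for $J$ to be integrable on $\fu$, so that $Y$ is again defined.

\begin{theorem}\label{gen}
Suppose $J\n=\n$. Then adapted supplements exist, and for each of them
\[
r(X)\le\max\{2,\ r(Y)+2\kappa\}.
\]
\end{theorem}

The coefficient $2$ cannot be lowered (Example \ref{ex2}), and the inequality of Theorem \ref{main} can fail here (Example \ref{ex3}). We do not know whether the bound of Theorem \ref{gen} is attained when $\kappa\ge2$. We make no claim about structures satisfying the hypothesis of neither theorem, such as those of the Inoue surfaces $S_M$.

The proofs in \cite{K1} start from a finite-dimensional model of the Dolbeault cohomology of $X$. For Theorem \ref{main} we use no such model. Instead we show that $X$ and $Y$ have a common abelian covering whose two deck groups commute. This reduces the problem to flat line bundles on $Y$.

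\section{Filtered complexes and flat line bundles on nilmanifolds}

All complexes are bounded, and all filtrations $F$ are finite and decreasing. On forms, $F^p$ is the sum of the components of type $(p',q)$ with $p'\ge p$. We define $r(K)$ for a filtered complex $K$ as above. An \emph{$E_1$-isomorphism} is a filtered chain map which is bijective on $E_1$, and hence on all later terms.

\begin{lemma}\label{expo}
We have $r(K)\le e+1$ if and only if $F^p\cap dK\subset dF^{p-e}$ for all $p$. In particular, if $dh+hd=1$ and $hF^p\subset F^{p-e}$ for all $p$, then $E_{e+1}(K)=0$.
\end{lemma}
\begin{proof}
For $y\in F^p$ with $dy\in F^{p+r}$, we have $d_r[y]=0$ if and only if $dy\in dF^{p+1}+F^{p+r+1}$. So the inclusion implies $d_r=0$ for $r>e$. Conversely, suppose $d_r=0$ for all $r>e$. Applying the criterion for $r=e+1,e+2,\dots$ gives $dF^p\cap F^{p+e+1}\subset dF^{p+1}$ for all $p$, and the inclusion follows by iteration.
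\end{proof}

\begin{lemma}\label{rank}
If $g\in GL(\g)$ and ${\rm rank}_\R(gJ-Jg)\le2\kappa$, then $g^\ast F^p\subset F^{p-\kappa}$ in $\bigwedge\g_\C^\ast$.
\end{lemma}
\begin{proof}
The two off-diagonal blocks of $g^\ast$ on $\g_\C^\ast$ are conjugate, so each has rank at most $\kappa$. Hence there is a basis of $(1,0)$-forms of which all but $\kappa$ are sent to $(1,0)$-forms.
\end{proof}

Let $\Lambda$ be a free abelian group with basis $\lambda_1,\dots,\lambda_a$. For a complex $M$ of $\Lambda$-modules, $K_\Lambda(M)$ denotes the total complex of the Koszul complex of the operators $\lambda_i-1$ on $M$. For a single module it computes $H^\ast(\Lambda,M)$. If $M$ is filtered, we filter $K_\Lambda(M)$ by the subcomplexes $K_\Lambda(F^pM)$. Let $M_{\rm fin}\subset M$ consist of the vectors whose orbit spans a finite-dimensional space.

\begin{lemma}\label{fin}
Suppose that $M$ has finite-dimensional cohomology, and that $H^i(\Lambda,M^j\otimes R)=0$ for all $i>0$, all $j$ and all finite-dimensional modules $R$. Then $M_{\rm fin}\subset M$ is a quasi-isomorphism.
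\end{lemma}
\begin{proof}
Let $\cE$ be the module of exponential polynomials on $\Lambda$. It is a union of finite-dimensional submodules. Evaluation at $0$ gives a natural chain map $\epsilon:K_\Lambda(M\otimes\cE)\to M$.

For $\Lambda=\Z$ the difference operator on $\cE$ is onto with kernel $\C$. Taking tensor powers, $\epsilon:K_\Lambda(\cE)\to\C$ is a quasi-isomorphism for every $\Lambda$. If $R$ is a finite-dimensional module, the map $f(\lambda)\mapsto\lambda f(\lambda)$ identifies $R\otimes\cE$ with a sum of copies of $\cE$, compatibly with $\epsilon$. So $\epsilon$ is a quasi-isomorphism for $R$. By induction on truncations, it is one for $M$.

By hypothesis $(M\otimes\cE)^\Lambda\subset K_\Lambda(M\otimes\cE)$ is a quasi-isomorphism. Finally, $\epsilon$ maps $(M\otimes\cE)^\Lambda$ isomorphically onto $M_{\rm fin}$.
\end{proof}

\begin{lemma}\label{prod}
If a real nilpotent Lie algebra is the sum of two subalgebras, then its simply connected group is the product $B_1B_2$ of the corresponding subgroups.
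\end{lemma}
\begin{proof}
Let $Z\ne0$ be central. By induction every element has the form $b_1\exp(tZ)b_2$. Write $Z=Z_1+Z_2$ with $Z_i$ in the two subalgebras. Then $[Z_1,Z_2]=0$, so $\exp(tZ)=\exp(tZ_1)\exp(tZ_2)$.
\end{proof}

For $\mu=1$ the next statement is the theorem of \cite{HST}. We also need twisted coefficients, so we include a proof, which uses a different method.

\begin{proposition}\label{van}
Let $Y=\Delta\backslash U$ be a nilmanifold with a left-invariant complex structure, and let $L_\mu$ be the flat line bundle of a unitary character $\mu$ of $\Delta$. If $\mu\ne1$, then $H_{\bar\partial}^{\ast,\ast}(Y,L_\mu)=0$. If $\mu=1$, then $\bigwedge\fu_\C^\ast\subset A^{\ast,\ast}(Y)$ is an $E_1$-isomorphism.
\end{proposition}
\begin{proof}
For a complex nilpotent Lie algebra $\fl$ and $f\in\fl^\ast$, let $I(f)\subset\cU(\fl)$ be Dixmier's primitive ideal of the enveloping algebra. We use two facts.
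\begin{itemize}
\item The map $f\mapsto I(f)$ induces a homeomorphism from the space of coadjoint orbits, with the quotient Zariski topology, onto the space of primitive ideals \cite{Co}.
\item If $\fk$ is an ideal, then $I(f)\cap\cU(\fk)=\bigcap I(f'\vert_\fk)$, where $f'$ runs over the orbit of $f$ \cite[Chapter 6]{Di}.
\end{itemize}
Orbits of unipotent groups are closed. Hence every primitive ideal of $\cU(\fk)$ containing $I(f)\cap\cU(\fk)$ is one of these $I(f'\vert_\fk)$.

\emph{Claim. If a module annihilated by $I(f)$ contains a vector $v\ne0$ annihilated by a subalgebra $\fq$, then the orbit of $f$ meets $\fq^\perp$.}

If $\fq=\fl$, then $I(f)\subset I(0)$, so $f=0$. Otherwise take an ideal $\fk\supset\fq$ of codimension one. A simple quotient of $\cU(\fk)v$ has annihilator $I(f'\vert_\fk)$ for some $f'$ in the orbit of $f$, and the image of $v$ in it is non-zero. The claim follows by induction on $\dim\fl$.

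Now let $\fq=\fu^{0,1}$. The representation $L^2(Y,L_\mu)$ is a Hilbert sum of irreducible ones. The trivial representation occurs only for $\mu=1$, as the constants. The projections onto the summands commute with the Laplacian of a left-invariant metric, and $\fq$ acts nilpotently on $\bigwedge^p(\fu_\C/\fq)^\ast$. By Hodge theory it therefore suffices to show $H^\ast(\fq,\mathcal H)=0$, where $\mathcal H$ is the space of smooth vectors of a non-trivial irreducible unitary representation.

By Kirillov theory \cite{Ki}, $\mathcal H$ is a module over $D=\cU(\fu_\C)/I(\sqrt{-1}f)$ for some real $f\ne0$. By Lemma \ref{prod}, $U_\C=\exp(\fq)U$. So if the complex orbit of $\sqrt{-1}f$ met $\fq^\perp$, the real orbit of $f$ would meet it too. This is impossible, since a real functional vanishing on $\fq$ is zero. By the claim, no $D$-module contains a non-zero vector annihilated by $\fq$.

Consider the Chevalley--Eilenberg chain complex $D\otimes\bigwedge\fq$, formed with right multiplication on $D$. It is a complex of free left $D$-modules. As in \cite{CO}, Cartan's formula shows that left multiplication by $Z\in\fq$ is homotopic to the adjoint action of $Z$ on both factors. Under the adjoint action the complex is a union of finite-dimensional nilpotent $\fq$-modules. So a non-zero homology module would contain a non-zero vector annihilated by $\fq$. Thus the complex is exact, and hence contractible over $D$. Applying ${\rm Hom}_D(-,\mathcal H)$ gives $H^\ast(\fq,\mathcal H)=0$.
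\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Put $\fa=G/N\cong\g/\n$, and let $\pi:G\to\fa$ be the projection. Regard $\sigma(g)=\exp s(\pi(g))$ as an automorphism of $G$. The group $U$ is the manifold $G$ with the product $g\ast h=g\,\sigma(g)^{-1}(h)$ (see \cite[Section 3]{CFK}). Each $\sigma(g)$ is an automorphism of $U$, and
\begin{equation}\label{aff}
gh=g\ast\sigma(g)(h).
\end{equation}
So $g\mapsto(g,\sigma(g))$ embeds $G$ in $U\rtimes\sigma(G)$. The commutator subgroup of this semi-direct product lies in $N$.

We use the following fact on algebraic hulls (\cite[Chapter IV]{Ra}, \cite[Section 2]{Ba}, \cite[Section 2]{K2}). The Zariski closure of $\Gamma$ in $U\rtimes{\rm Aut}(U)$ has unipotent radical $U$, and it has a $\Q$-structure in which $\Gamma$ consists of rational points. Thus $\fu$ has a rational form $\fu_\Q$ which contains $\log\Gamma_N$ and is stable under conjugation by $\Gamma$.

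\begin{lemma}\label{lat}
There is a lattice $\Delta\subset U$ with $\Delta\cap N=\Gamma_N$ such that, in $U\rtimes\sigma(G)$, we have $[\Delta,\Gamma]\subset\Gamma_N$.
\end{lemma}
\begin{proof}
Choose $Z_1,\dots,Z_a\in\fu_\Q$ projecting to a basis of $\fa$, and put $\delta_i=\exp(mZ_i)$. Let $\gamma$ run over a finite generating set of $\Gamma$ which includes generators of $\Gamma_N$. The logarithms of the commutators $[\delta_i^{\pm1},\gamma]$ and $[\delta_i,\delta_j]$ are polynomials in $m$ without constant term, with coefficients in $\n\cap\fu_\Q$. The set $\log\Gamma_N$ contains a full $\Z$-lattice of $\n\cap\fu_\Q$. So for a sufficiently divisible integer $m>0$ all these commutators lie in $\Gamma_N$. Then the $\delta_i$ normalize $\Gamma_N$, and modulo $\Gamma_N$ they commute with each other and with $\Gamma$. Let $\Delta$ be generated by $\Gamma_N$ and the $\delta_i$.
\end{proof}

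From now on in this section we impose Assumption \ref{Ass}. By \eqref{aff}, $J$ is left-invariant on $U$ as well as on $G$. Put
\[
\tilde X=\Gamma_N\backslash G=\Gamma_N\backslash U,\qquad\Lambda=\Gamma/\Gamma_N,\qquad\Lambda'=\Delta/\Gamma_N.
\]
The map $\pi$ identifies $\Lambda$ and $\Lambda'$ with lattices of $\fa$. Both groups act holomorphically, freely and properly on $\tilde X$, with quotients $X$ and $Y=\Delta\backslash U$. By Lemma \ref{lat} \emph{the two actions commute}.

Let $\cA=A^{\ast,\ast}(\tilde X)$. For a character $\mu:\Lambda'\to\C^\ast$, let $\cA_\mu\subset\cA$ be the generalized eigenspace of $\Lambda'$. It is a $\Lambda$-stable double complex.

\begin{lemma}\label{swap}
The inclusions
\[
A^{\ast,\ast}(X)\longrightarrow K_\Lambda(\cA)\longleftarrow\bigoplus_\mu K_\Lambda(\cA_\mu)
\]
are $E_1$-isomorphisms.
\end{lemma}
\begin{proof}
A partition of unity shows that $\cA^{p,q}\otimes R$ has no higher cohomology for either deck group, for any finite-dimensional module $R$ over that group. This proves the assertion for the first map. In particular the complex $M=K_\Lambda(\cA^{p,\ast},\bar\partial)$ of $\Lambda'$-modules has finite-dimensional cohomology. So Lemma \ref{fin} applies to $M$ and the group $\Lambda'$, and we have $M_{\rm fin}=\bigoplus_\mu K_\Lambda(\cA_\mu^{p,\ast})$.
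\end{proof}

Let $\cP$ be the space of polynomials on $\fa$, regarded as functions on $\tilde X$. Identify $A^{\ast,\ast}(Y,L_\mu)$ with the space of $\mu$-eigenforms in $\cA$. Then multiplication gives an isomorphism of vector spaces
\begin{equation}\label{flo}
\cP\otimes A^{\ast,\ast}(Y,L_\mu)\cong\cA_\mu.
\end{equation}
Indeed, for $\xi\in\cA_\mu$ the map $\lambda\mapsto\mu(\lambda)^{-1}\lambda^\ast\xi$ extends to a polynomial map $\Xi:\fa\to\cA$. The form $\eta(b)_x=\Xi(b-\pi(x))_x$ is a $\mu$-eigenform depending polynomially on $b\in\fa$, and $\xi_x=\eta(\pi(x))_x$. This proves surjectivity. Translating a relation $\sum P_i\eta_i=0$ by $\Lambda'$ gives $\sum P_i(b)\eta_i=0$ for all $b\in\fa$, which proves injectivity.

The left-invariant forms on $U$ which descend to $X$ form the double complex
\[
B=\left(\textstyle\bigwedge\fu_\C^\ast\right)^{\sigma(\Gamma)}.
\]
This is the model of the de Rham cohomology of $X$ introduced in \cite{K2}.

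\begin{lemma}\label{uni}
If $\mu\ne1$ is unitary, then $E_1(K_\Lambda(\cA_\mu))=0$. The inclusion $B\subset K_\Lambda(\cA_1)$ is an $E_1$-isomorphism.
\end{lemma}
\begin{proof}
Filter \eqref{flo} by the degree of the polynomials. On the graded pieces $\bar\partial$ acts only on the second factor. By Proposition \ref{van}, $\cA_\mu$ is $\bar\partial$-acyclic for unitary $\mu\ne1$, and $\cP\otimes\bigwedge\fu_\C^\ast\subset\cA_1$ is an $E_1$-isomorphism. Both properties are preserved by $K_\Lambda$.

By \eqref{aff}, $\Lambda$ acts on $\bigwedge\fu_\C^\ast$ through $\sigma$, so this module is a sum of characters $\nu$. On $\cP$ it acts by translations. If $\nu\ne1$, some $\lambda_i-1$ is invertible on $\cP\otimes\nu$, so $H^\ast(\Lambda,\cP\otimes\nu)=0$. Moreover $H^\ast(\Lambda,\cP)$ is $\C$, in degree $0$. Hence $B\subset K_\Lambda(\cP\otimes\bigwedge\fu_\C^\ast)$ is an $E_1$-isomorphism.
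\end{proof}

\begin{lemma}\label{nonuni}
If $\mu$ is not unitary, then $E_{\kappa+2}(K_\Lambda(\cA_\mu))=0$.
\end{lemma}
\begin{proof}
Write $\vert\mu\vert=e^\ell$ with $0\ne\ell\in\fa^\ast$. Since $\fc\to\fa$ is onto, there is $W\in\fc$ with $\ell(W)=-1$. Regard $W$ as a left-invariant vector field on $U$. Its flow $R_t$ on $\tilde X$ is right translation by $\exp(tW)\in U$. It commutes with $\Lambda'$. It also commutes with $\Lambda$, by \eqref{aff} and because $\sigma(G)$ fixes $W$.

In a left-invariant coframe of $U$, the pull-back $R_t^\ast$ translates the coefficients and acts on the coframe through the unipotent map $e^{ts(W)}e^{-t\ad W}$. Since $s(W)$ commutes with $J$, Lemma \ref{rank} gives $R_t^\ast F^p\subset F^{p-\kappa}$.

Let $\xi\in\cA_\mu$. By \eqref{flo} and the compactness of $Y$, the coefficients of $\xi$ and all their left-invariant derivatives are $O\big(e^{\ell(\pi(x))}(1+\vert\pi(x)\vert)^m\big)$ for some $m$. So as $t\to+\infty$, the form $R_t^\ast\xi$ decays like $e^{-t}$ times a polynomial, locally uniformly with all derivatives. Hence
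\[
h\xi=-\int_0^\infty\iota_WR_t^\ast\xi\,dt
\]
is a smooth form, and Cartan's formula gives $dh+hd=1$. The operator $h$ commutes with $\Lambda'$, so it preserves $\cA_\mu$. It commutes with $\Lambda$, so with the usual sign it contracts $K_\Lambda(\cA_\mu)$. Since $hF^p\subset F^{p-\kappa-1}$, Lemma \ref{expo} applies.
\end{proof}

By Lemmas \ref{swap}, \ref{uni} and \ref{nonuni}, the inclusion $B\subset A^{\ast,\ast}(X)$ induces an injection on $E_r$ for $r\ge1$, and an isomorphism for $r\ge\kappa+2$. The group $\sigma(\Gamma)$ acts semi-simply on the double complex $\bigwedge\fu_\C^\ast$. So $B$ is a direct summand of it, and $E_r(B)=E_r(Y)^\Gamma$ for $r\ge1$. We obtain
\[
r(B)\le r(X)\le\max\{\kappa+2,r(B)\},\qquad r(B)\le r(Y).
\]
The cases of equality are constructed in Example \ref{ex2}. This proves Theorem \ref{main}.

For Corollary \ref{cor}, let $\fc$ be a Cartan subalgebra of $\mathfrak h$. Since $\mathfrak h=\fc+[\mathfrak h,\mathfrak h]$, it is a supplement. For $W\in\fc$ the map $\ad W$ commutes with $J$, and so does its semi-simple part. Thus $\kappa=0$ and Assumption \ref{Ass} holds.

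\section{Proof of Theorem \ref{gen}}

Suppose $J\n=\n$.

\begin{lemma}
There is an adapted supplement.
\end{lemma}
\begin{proof}
We use standard facts on Cartan subalgebras \cite{Bo}. Let $\mathfrak e$ be a Cartan subalgebra of $\g^{0,1}$. Then $\g^{0,1}\subset\mathfrak e+\n_\C$. The generalized null space of $\mathfrak e$ in $\g_\C$ contains a Cartan subalgebra $\fc'$ of $\g_\C$. Let $s'$ be the representation defined by $\fc'$.

For $Z\in\mathfrak e$, the derivation $(\ad Z)_s$ annihilates $\fc'$, so it commutes with $s'(Z)$. In a basis which triangularizes $\ad\g_\C$, these two semi-simple maps are triangular with the same diagonal. Hence they are equal. It follows that $s'(Z)$ preserves $\g^{0,1}$ for all $Z\in\mathfrak e$, and so for all $Z\in\g^{0,1}$.

Cartan subalgebras of $\g_\C$ are conjugate under $N_\C$, and $N_\C=\exp(\n^{0,1})N$ by Lemma \ref{prod}. So $\fc'=\Ad_q\fc_\C$ for some Cartan subalgebra $\fc$ of $\g$ and some $q\in\exp(\n^{0,1})$. Then $s(Z)=\Ad_q^{-1}s'(Z)\Ad_q$. Since $\Ad_q$ preserves $\g^{0,1}$, the supplement $\fc$ is adapted.
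\end{proof}

Put $V=\bigwedge\g_\C^\ast$. The next lemma is close to the models of \cite{CFK} for holomorphic Mostow fibrations.

\begin{lemma}\label{model}
The inclusion $\bigoplus_\chi\chi V\subset A^{\ast,\ast}(X)$ is an $E_1$-isomorphism, where $\chi$ runs over the characters of the torus $\fa/\pi(\Gamma)$.
\end{lemma}
\begin{proof}
The fibers of $X\to\fa/\pi(\Gamma)$ are the $N$-orbits, and they are complex nilmanifolds. As a $\g$-module, $C^\infty(X)=C^\infty(\fa/\pi(\Gamma))\oplus M$, where $M$ consists of the functions with mean zero on each fiber.

Fix a left-invariant Hermitian metric. By Proposition \ref{van}, the $\bar\partial$-harmonic forms on each fiber are invariant. So their dimension is constant, and the fiberwise Green operators depend smoothly on the base point. This gives $H^\ast(\n^{0,1},M)=0$. The ideal $\n^{0,1}$ of $\g^{0,1}$ acts nilpotently on $\bigwedge^p(\g_\C/\g^{0,1})^\ast$. By the Hochschild--Serre spectral sequence, $M\otimes V$ is $\bar\partial$-acyclic.

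On the other summand the Laplacian preserves each $\chi V$. Its kernel is finite-dimensional, so it lies in the algebraic sum of these spaces.
\end{proof}

Fix an adapted supplement $\fc$ and a character $\chi$, and put $\theta=\chi^{-1}d\chi$. Then $\chi V$ is isomorphic to $V$ with the differential $D=d+\theta\wedge$. Let $d_\fu$ be the differential of $\fu$ on the same space $V$. Decompose $V=\bigoplus V_\alpha$ into the generalized weight spaces of the Lie derivatives $L_W$, $W\in\fc$. We regard the weights $\alpha$ as $1$-forms vanishing on $\n$. Each $V_\alpha$ is stable under $d_\fu$, and the formula for $[\ ,\ ]_\fu$ gives
\[
D=d_\fu+(\alpha+\theta)\wedge\qquad\text{on }V_\alpha.
\]

Choose $W\in\fc$ with $(\alpha+\theta)(W)\ne0$ for all weights $\alpha\ne-\theta$, and put
\[
L=D\iota_W+\iota_WD=L_W+\theta(W).
\]
Let $P$ be the projection onto $V_{-\theta}$, which may be zero. Let $H$ be $L^{-1}$ on the other weight spaces and $0$ on $V_{-\theta}$. Both $P$ and $H$ are polynomials in $L_W$, and hence linear combinations of the maps $e^{tL_W}$. By Lemma \ref{rank} they send $F^p$ into $F^{p-\kappa}$.

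Put $e=r(Y)-1$, and let $x\in F^p\cap DV$. Then
\[
x=Px+D(\iota_WHx),\qquad\iota_WHx\in F^{p-\kappa-1}.
\]
Since $D=d_\fu$ on $V_{-\theta}$, we have $Px\in F^{p-\kappa}\cap d_\fu V$. By Lemma \ref{expo}, $Px=d_\fu y$ for some $y\in F^{p-\kappa-e}$. Therefore
\[
Px=d_\fu Py=DPy,\qquad Py\in F^{p-2\kappa-e}.
\]
By Lemmas \ref{expo} and \ref{model}, $r(X)\le\max\{\kappa+2,r(Y)+2\kappa\}$. For $\kappa\ge1$ the second term is at least the first. This proves Theorem \ref{gen}.

\section{Examples and remarks}

Averaging shows that $\bigwedge\g_\C^\ast$ is a direct summand of $A^{\ast,\ast}(X)$. So lower bounds for $r(X)$ can be proved with left-invariant forms. By the K\"unneth formula, $r(K\otimes K')=\max\{r(K),r(K')\}$ if $K$ and $K'$ have non-zero cohomology. We omit the wedge signs.

\begin{example}\label{ex1}
This example is in the spirit of \cite{BR}. For $m\ge0$ let $G=\C^{2m+1}\ltimes_\phi\C^{2m+2}$, where
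\[
\phi(z)(w,t)=\Big(w,\ t-\sum_{j\le m}\bar z_jw_j-\sum_{j>m}z_jw_j\Big),
\]
and let $\Gamma$ consist of the points with coordinates in $\Z[\sqrt{-1}]$. The action is holomorphic and unipotent, and the fiber is a torus. We show that $r(X)=m+2$.

There is a basis $x_j,y_j,\beta$ of invariant $(1,0)$-forms with $x_j,y_j$ closed and
\[
d\beta=\Theta_1+\Theta_2,\qquad\Theta_1=\sum_{j\le m}\bar x_jy_j,\quad\Theta_2=\sum_{j>m}x_jy_j.
\]
We have $\bigwedge\g_\C^\ast=K\otimes\bar K$, where $K$ is generated by $\beta$ and the $4m+2$ forms occurring in $d\beta$. Only $m$ generators of $K$ have type $(0,1)$. So for degree reasons $r(K)\le m+2$ and $r(\bar K)\le m+1$.

On the other hand,
\[
\Theta_2^{m+1}=d(\beta\eta)\in F^{2m+2},\qquad\eta=\sum_{i=0}^m(-\Theta_1)^i\Theta_2^{m-i}.
\]
Since $d\beta$ is symplectic, multiplication by it is injective on the $2m$-forms in these $4m+2$ variables. So every primitive in $K$ has $\eta$ as its coefficient of $\beta$. As $\beta\Theta_1^m\ne0$ has type $(m+1,m)$, no primitive lies in $F^{m+2}$. Lemma \ref{expo} gives $r(K)\ge m+2$.
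\end{example}

\begin{example}\label{ex2}
For $k\ge0$ let $G_k=\C\ltimes_\phi(\C^k\times\C^k\times\C^2)$, where
\[
\phi(z)(a,b,w,w')=(a,\ b-z\bar a+\bar za,\ e^{-z}w,\ e^zw').
\]
Put $l=\log\frac{3+\sqrt5}2$ and $\Gamma'=l\Z+2\pi\sqrt{-1}\Z$. The matrix ${\rm diag}(e^{-l},e^l)$ preserves a lattice $\Gamma_0\subset\R^2$. Hence
\[
\Gamma=\Gamma'\ltimes\Big((\Gamma')^k\times(\Z+4\pi l\sqrt{-1}\Z)^k\times(\Gamma_0+\sqrt{-1}\Gamma_0)\Big)
\]
is a lattice. Put $X_k=\Gamma\backslash G_k$. We declare the invariant forms
\[
\omega=dz,\quad\alpha_j=da_j,\quad\beta_j=db_j+z\,d\bar a_j-\bar z\,da_j,\quad\gamma=e^zdw,\quad\gamma'=e^{-z}dw'
\]
to be of type $(1,0)$. This structure is integrable, since
\[
d\omega=d\alpha_j=0,\quad d\beta_j=\omega\bar\alpha_j-\bar\omega\alpha_j,\quad d\gamma=\omega\gamma,\quad d\gamma'=-\omega\gamma'.
\]

Take $\fc=\C$. The semi-simple part of $\phi$ acts only on $(w,w')$, so Assumption \ref{Ass} holds. The anti-linear part of $\phi(z)$ is $a\mapsto-z\bar a$, so $\kappa=k$.

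The equations of $\fu$ are the same, except that $\gamma$ and $\gamma'$ are closed. Give weight $1$ to the $(1,0)$-forms, and weight $0$ to the closed forms $\bar\omega,\bar\alpha_j,\beta_j+\bar\beta_j,\bar\gamma,\bar\gamma'$. This grading splits $F$ and is preserved by $d_\fu$. Hence $r(Y)=1$.

For a form $\eta$ not involving $\omega$ or $\bar\omega$, write $d\eta=\omega L\eta+\bar\omega\bar L\eta$. Then $L=S+L_0$ with commuting derivations given by
\[
S\gamma=\gamma,\quad S\gamma'=-\gamma',\qquad L_0\beta_j=\bar\alpha_j,\quad L_0\bar\beta_j=-\bar\alpha_j,
\]
and by zero on the other generators. Put
\[
\xi=\gamma\prod_j\alpha_j\beta_j,\qquad\eta=(1+L_0)^{-1}\xi.
\]
Every term of $\eta$ contains all the $\alpha_j$, so $\bar L\eta=0$ and $d\eta=\omega\xi\in F^{2k+2}$.

Let $y$ be any invariant primitive of $\omega\xi$, and let $y_0$ be its part not involving $\omega$ or $\bar\omega$. Then $Ly_0=\xi$, so the component of $y_0$ on which $S=1$ is $\eta$. This component contains the term $(-1)^kk!\,\gamma\prod_j\alpha_j\bar\alpha_j$, of type $(k+1,k)$. Thus $y\notin F^{k+2}$. By Lemma \ref{expo} and Theorem \ref{main},
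\[
r(X_k)=k+2.
\]

Now multiply $X_k$ by a torus if $\rho=1$, or by the nilmanifold of Example \ref{ex1} with $m=\rho-2$ if $\rho\ge2$. The product has $\kappa=k$, $r(Y)=\rho$ and $r(X)=\max\{k+2,\rho\}$, as asserted in Theorem \ref{main}. The manifold $X_1$ also gives equality in Theorem \ref{gen}.
\end{example}

\begin{example}\label{ex3}
We show that the inequality of Theorem \ref{main} can fail without Assumption \ref{Ass}, even for a semi-simple action. Let $\fm$ be the nilpotent Lie algebra with complex structure
\[
dy_1=0,\qquad dy_2=y_1\bar y_1,\qquad dy_3=\bar y_1y_2,
\]
which is used in \cite[Example 2]{K1} and comes from \cite{CFGU}. The form $\Omega=y_1y_2y_3$ is closed. It is not exact, since $\Omega\bar\Omega\ne0$. So $d_3$ vanishes on $E_3^{0,2}$ and $E_3^{0,3}$, and $r(\bigwedge\fm_\C^\ast)\le3$.

Let $G$ be the product of the group of $\fm$ with the group $G_0$ of Example \ref{ex2}, with a product lattice. As $(1,0)$-forms we take
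\[
y_1,\ y_2,\ y_3,\ \omega,\ \gamma',\ \zeta=\gamma+\bar y_1.
\]
This structure is integrable, since $d\zeta=\omega(\zeta-\bar y_1)$. It preserves the nilradical $\fm\oplus\C^2$. The supplement $\fc=\C$ acts semi-simply, is adapted, and has $\kappa=1$. In $\fu$ the forms $\omega,\gamma',\zeta$ are closed, so $r(Y)\le3$. We claim that $r(X)\ge4$.

We have $\bar y_1\Omega=d(y_2y_3\bar y_2-y_3\bar y_3\bar y_1)$. Hence
\[
x=\omega\zeta\Omega=d(\gamma\Omega)+\omega\bar y_1\Omega\in F^5
\]
is exact. Suppose that $x=dy$ with $y\in F^3$ invariant. Modulo the differential ideal generated by $\bar\omega,\bar\gamma,\gamma',\bar\gamma'$, write
\[
y=\eta_0+\zeta\eta_1+\omega\eta_2+\omega\zeta\eta_3,\qquad\eta_i\in\textstyle\bigwedge\fm_\C^\ast.
\]
Then $\eta_1,\eta_2\in F^2$. The coefficients of $\omega\zeta$ and of $\omega$ in $dy=x$ give
\[
\eta_1+d\eta_3=\Omega,\qquad\bar y_1\eta_1+d\eta_2=0.
\]
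So $d\eta_3\in F^2$ and $\bar y_1\Omega=\bar y_1d\eta_3-d\eta_2$.

Multiply the last equation by $\psi=(y_2+\bar y_2)\bar y_3$, which satisfies $d\psi=y_1y_2\bar y_2$. Exact forms of top degree on $\fm$ vanish, so
\[
0\ne\bar y_1\Omega\psi=\pm\bar y_1\eta_3\,d\psi\pm\eta_2\,d\psi.
\]
The second term lies in $F^4=0$. The first is a multiple of the coefficient of $y_3\bar y_3$ in $\eta_3$. This is also the coefficient of $\bar y_1y_2\bar y_3$ in $d\eta_3$, which is zero because $d\eta_3\in F^2$. This contradiction and Lemma \ref{expo} prove the claim.
\end{example}

\begin{remark}
Suppose that $G$ is completely solvable and $J\n=\n$. Then every adapted supplement satisfies Assumption \ref{Ass}, so the sharp bound of Theorem \ref{main} applies. Indeed, a real weight is determined by its restriction to $\g^{0,1}$. Hence $\g^{0,1}$ is the sum of its intersections with the weight spaces of $s$.
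\end{remark}

\begin{remark}
Under Assumption \ref{Ass}, Section \ref{sec3} identifies $H^\ast(X,\C)$ with a direct summand of $H^\ast(Y,\C)$, compatibly with the Hodge filtration and complex conjugation. So if the cohomology of $Y$ carries a pure Hodge structure, then so does that of $X$. When $U$ is a complex Lie group and $\kappa=0$, this and Theorem \ref{main} recover the results of \cite{KS} on solvmanifolds.
\end{remark}

\end{document}
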